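# Percolation of collision clusters in the hard-sphere fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinitely many elastic hard spheres in $\mathbb R^d$, $d\ge2$, started from a Gibbs state, and we join two spheres when they collide. We prove that in every mixing Gibbs state an infinite cluster appears at a positive and finite time, and that every sphere eventually belongs to one. No expansion in the density is used. In every translation invariant Gibbs state, mixing or not, we prove that the size of each cluster grows faster than the $d$-th power of time.

## 1 Introduction

The division of a gas into clusters of particles connected by collisions goes back to Bogolyubov. Sinai [20] used it to construct the motion of infinitely many particles: while all clusters are finite, the infinite system is a collection of finite ones. Alexander [1] constructed the equilibrium dynamics of hard spheres at every density. Estimates on cluster sizes over short times can be found in [13] and [2].

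Later times have been studied mainly by simulation and kinetic theory. Gabrielov, Keilis-Borok, Sinai and Zaliapin [5] found numerically that a giant cluster appears at a critical time and then absorbs the system. Patterson, Simonella and Wagner [17] described this transition at the level of the Boltzmann equation, and Heydecker and Patterson [9] treated stochastic mean-field models. Recent simulations [12] show the same transition in dense fluids, where the Boltzmann equation does not apply.

Our purpose is to establish the transition for the Newtonian dynamics of the infinite system at a fixed density, without treating the density as a small parameter. We know of no published proof at a fixed density. The difficulty is that the only randomness is in the initial state, and no decay of correlations in time is available.

The model is defined in Section 2. Briefly, spheres of unit diameter start from a Gibbs state $\mathbb P$ of activity $z>0$. Throughout, $\mathbb P$ is assumed invariant under translations by $\mathbb Z^d$. For an interval $I$, the *collision graph* $G_I$ joins two spheres if they collide during $I$, and its components are the *clusters*. Let $\theta(T)$ be the intensity of spheres in infinite clusters of $G_{[0,T]}$, divided by the intensity of all spheres. Put
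$$T_c=\inf\{T:\theta(T)>0\}.$$

We call $\mathbb P$ *mixing* if there is a nonincreasing function $\alpha$, with $\sum_{j\ge0}\alpha(2^j)<\infty$, such that
$$|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|\le\alpha(\rho)\tag{1.1}$$
whenever $E$ and $E'$ are determined by the initial configuration in two balls of radius $\rho\ge1$ with centers at least $4\rho$ apart.

**Theorem 1.1.** *Let $d\ge2$ and $z>0$. In every mixing Gibbs state,*
$$0<T_c<\infty\qquad\text{and}\qquad\lim_{T\to\infty}\theta(T)=1.$$

**Remarks.** By ergodicity, an infinite cluster exists almost surely when $T>T_c$. The second assertion says that almost surely every sphere eventually lies in an infinite cluster.

Condition (1.1) is purely static, and a rate as slow as $(\log\rho)^{-2}$ suffices. It is expected to hold throughout the fluid phase. Michelen and Perkins [15] proved that if $z<e/v_d$, where $v_d$ is the volume of the unit ball, then boundary conditions at distance $t$ from a region $\Lambda$ change the law in $\Lambda$ by at most $C|\Lambda|e^{-ct}$ in total variation. This implies (1.1), so Theorem 1.1 is unconditional in that range. See [7] for recent work at larger activities.

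Our second result needs no mixing. Let $\mathcal C_T(i)$ be the cluster of the sphere $i$ in $G_{[-T,T]}$.

**Theorem 1.2.** *Let $d\ge2$ and $z>0$. In every translation invariant Gibbs state, almost surely every sphere $i$ satisfies*
$$\lim_{T\to\infty}T^{-d}|\mathcal C_T(i)|=\infty.$$

We do not prove that $T_c<\infty$ in states that are not mixing, nor that the infinite cluster is unique. Our proof gives no numerical upper bound on $T_c$.

The lower bound on $T_c$ comes from counting trees, in the spirit of [20, 13]. For the upper bound we view the trajectories and collisions as a network of segments in space-time, with forces balanced at every joint. The tensor that expresses this balance, and the inequality we apply to it, are due to Serre [18, 19]. We combine them with De Giorgi's iteration [3] and a test function of the kind used by Fabes and Stroock [4]. We also use an invariant matching as in [10], a Lipschitz minimal radius as in [6], and a renormalization as in [8].

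Section 2 describes the model. Section 3 reduces both theorems to a single statement and outlines its proof. Sections 4 and 5 contain the lower and upper bounds. Three calculations are postponed to Appendix A.

## 2 The hard-sphere gas

We write $n=d+1$. The open ball $B(y,\rho)$ lies in $\mathbb R^d$ or in space-time $\mathbb R^n$, according to its center, and $e_1,e_2$ are the first two spatial unit vectors. For matrices, $P:Q=\sum P_{ab}Q_{ab}$, and $P\succeq Q$ means that $P-Q$ is positive semidefinite. Constants $C,c>0$ depend only on $d$ and $z$.

### 2.1 Gibbs states and dynamics

A configuration $\omega$ is a set of pairs $(x_i,v_i)\in\mathbb R^d\times\mathbb R^d$ with $|x_i-x_j|\ge1$ for $i\ne j$. In a Gibbs state, the positions in a bounded set, given those outside, form a Poisson process of intensity $z$ conditioned on this constraint. Given the positions, the velocities are independent with the standard Gaussian law $g$. Other temperatures correspond to a change of the unit of time. The Georgii–Nguyen–Zessin formula [16] gives, for $F\ge0$,
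$$\mathbb E\sum_{p\in\omega}F(p,\omega\setminus\{p\})\le z\int\mathbb E F((x,v),\omega)\,dx\,g(dv).\tag{2.1}$$
In particular, the $k$-point correlation function of the positions is at most $z^k$.

Spheres move freely between collisions. When $\nu=x_i-x_j$ reaches length one, the velocities become $v_i+\sigma\nu$ and $v_j-\sigma\nu$, where $\sigma=(v_j-v_i)\cdot\nu$.

We use the following facts about finitely many spheres [1, 14]. For Lebesgue almost every initial condition the motion is defined for all time, with finitely many collisions in bounded intervals, all binary and with $\sigma>0$. It preserves Lebesgue measure and kinetic energy. The same holds for the *finite-volume evolution* in a ball $\Lambda$, in which the spheres outside $\Lambda$ are frozen and the other centers are reflected elastically by $\partial\Lambda$ and by the frozen spheres. This evolution therefore preserves $\mathbb P$.

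A *cluster evolution* of a configuration is a motion in which the spheres split into finite groups, each group moves as an isolated system, and different groups never touch. The next lemma is proved in Section 4.

**Lemma 2.1.** *There is $\delta=\delta(d,z)$, with $1/\delta\in\mathbb N$, such that almost surely $\omega$ has a unique cluster evolution on $[0,\delta]$. It is the limit of the finite-volume evolutions, and at each time the configuration has law $\mathbb P$.*

Iteration and reversal of velocities define the motion for all times. By uniqueness, the time-one map is invertible and commutes with translations. Thus $\mathbb Z^n$ acts by measure-preserving space-time shifts. A random object is *stationary* if it is a measurable function of $\omega$ commuting with these shifts. Its *intensity* is its expected amount in $[0,1)^n$. We freely use the mass transport principle: moving points by a stationary rule preserves their intensity, counted with multiplicity.

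### 2.2 The space-time network

Let $\mathcal N\subset\mathbb R^n$ be the union of the *world lines* $\{(x_i(t),t):t\in\mathbb R\}$ and the *links*. A link is the unit segment joining two centers at the instant of their collision. Then $\mathcal N$ is a locally finite graph with straight edges. A link lies within its two spheres and meets no other link or world line. Hence the components of $\mathcal N\cap(\mathbb R^d\times I)$ correspond to the clusters of $G_I$.

Following Serre [19], define a measure $M$ on $\mathcal N$, with values in positive semidefinite matrices, by
$$dM=(v,1)\otimes(v,1)\,dt\ \text{ on world lines},\qquad dM=\sigma\,(\nu,0)\otimes(\nu,0)\,dl\ \text{ on links},$$
where $dl$ is length. We call $m=\operatorname{tr}M$ the *mass*.

If $U$ is an open ball and $\Gamma$ is a union of components of $\mathcal N\cap U$, then
$$\int_\Gamma\nabla\psi:dM=0\qquad\text{for all }\psi\in C^1_c(U;\mathbb R^n).\tag{2.2}$$
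To see this, integrate by parts along each edge. At a collision, the two edges of the world line of $i$ contribute $-\sigma(\nu,0)\cdot\psi(x_i,t)$ at the vertex $(x_i,t)$. The link contributes the opposite amount there.

## 3 An alternative statement

It suffices to find one sphere with a large cluster in each stationary part of the gas that never collides with the rest.

**Theorem 3.1.** *Let $\mathbb P$ be ergodic under $\mathbb Z^d$. Let $Z$ be a stationary union of components of $\mathcal N$ that is nonempty with positive probability.*

*(a) Almost surely, $Z$ contains the world line of a sphere $i$ with $T^{-d}|\mathcal C_T(i)|\to\infty$.*

*(b) If $\mathbb P$ is mixing, then for some $T$, with positive probability, $Z$ contains the world line of a sphere $i$ with $|\mathcal C_T(i)|=\infty$.*

*Proof of Theorems 1.1 and 1.2 from Theorem 3.1.* The ergodic components of an invariant Gibbs state are Gibbs states, and mixing implies ergodicity. So we may assume that $\mathbb P$ is ergodic.

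The property in Theorem 1.2 is unaffected by time shifts and is shared by all spheres of a component of $\mathcal N$. By (a), the union of the components where it fails is almost surely empty.

In the same way, (b) shows that in a mixing state every sphere has $|\mathcal C_T(i)|=\infty$ for some $T$. By stationarity and mass transport, the fraction of spheres with $|\mathcal C_T(i)|=\infty$ equals $\theta(2T)$ for integer $T$. Hence $\theta(T)\to1$. Finally, $T_c\ge\delta$ by Lemma 2.1. ∎

Here is an informal outline of the proof of (b).

- **Step 1.** Identity (2.2) prevents a macroscopic component of $\mathcal N$ from dying out. If a space-time ball of radius $5r$ contains few atypical points, such a component passes through it and remains macroscopic.
- **Step 2.** The ergodic theorem says that most balls contain few atypical points, but gives no rate. Nevertheless, because $\sum1/k$ diverges, there are scales $r=2^k$ at which order $k$ consecutive balls all have this property.
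- **Step 3.** Up to time $5r$, information travels a distance of order at most $r\log r$. This is the length of the connections from Step 2, so they form a weakly dependent bond percolation with parameter close to one.

## 4 The lower bound

We prove Lemma 2.1 together with the estimate needed in Step 3. For a finite set $S\subset\omega$, let
$$W(S)=\sum_{i\in S}(1+|v_i|^2),\qquad\operatorname{gap}(S)=\min_{\tau}\sum_{ij\in\tau}(|x_i-x_j|-1),$$
where $\tau$ runs over the trees on $S$. The following geometric lemma is proved in Appendix A.1.

**Lemma 4.1.** *Suppose the spheres of $S$ move along paths of lengths $l_i$, and the graph of pairs that touch at some time is connected. Then the initial positions satisfy $\operatorname{gap}(S)\le C_0\sum_il_i$, with $C_0=C_0(d)$.*

Call $S$ *tight* if $\operatorname{gap}(S)\le\kappa W(S)$, where $\kappa\in(0,1]$ is chosen next. A tight set has diameter at most $2W(S)$.

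**Lemma 4.2.** *If $\kappa=\kappa(d,z)$ is small, then for all $x\in\mathbb R^d$, $\rho\ge1$ and $\ell\ge0$,*
$$\mathbb E\,\#\{S\text{ tight}:\ W(S)>\ell,\ \operatorname{dist}(S,B(x,\rho))\le W(S)\}\le C\rho^de^{-\ell/16}.$$

*Proof.* We have
$$e^{W(S)/8}\mathbf 1_{\{S\text{ tight}\}}\le e^{W(S)/4}\sum_\tau\prod_{ij\in\tau}e^{-(|x_i-x_j|-1)/(8\kappa)}.$$
Put $I_1=\int e^{(1+|v|^2)/4}g(dv)$ and $I_2=\int_{|x|\ge1}e^{-(|x|-1)/(8\kappa)}dx$. For a unit cube $Q$, the bound on correlation functions and Cayley's formula give
$$\mathbb E\sum_{S\text{ tight, meeting }Q}e^{W(S)/8}\le\sum_{k\ge1}\frac{k^{k-2}}{(k-1)!}(zI_1)^kI_2^{k-1}.$$
This is finite for small $\kappa$, since $I_2\to0$ as $\kappa\to0$. A set counted in the lemma meets a lattice cube $Q$ with $\operatorname{dist}(Q,B(x,\rho))\le W(S)$. That cube contributes at most $Ce^{-(\ell+\operatorname{dist}(Q,B(x,\rho)))/16}$. Now sum over $Q$. ∎

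In particular, almost surely each sphere lies in only finitely many tight sets. Fix $\delta$ with $1/\delta\in\mathbb N$ and $C_0\delta\le\kappa$.

Consider two motions on $[0,\delta]$, each a cluster evolution or a finite-volume evolution of a subset of $\omega$. We claim that
$$\text{every component of the union of their collision graphs is finite and tight.}\tag{4.1}$$
Indeed, a cluster $S$ of either motion conserves its energy, so $\sum_{i\in S}l_i\le\delta W(S)/2$. Each sphere lies in at most two such clusters. By Lemma 4.1, any connected union of finitely many clusters is therefore tight. An infinite component would put one sphere in infinitely many tight sets, so (4.1) follows. Note also that no sphere of a component $S$ travels farther than $W(S)$.

*Proof of Lemma 2.1.* Fix a sphere, and apply (4.1) to two finite-volume evolutions. Its component is one of finitely many tight sets. If both volumes are large, this component stays away from their boundaries, and moves as the same isolated system in both. So the trajectory and the cluster of each sphere stabilize, and the limit is a cluster evolution.

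By Lemma 4.2 with $\ell=0$, only finitely many spheres can visit a given bounded set in any of these motions. Hence the configuration in that set stabilizes too, and invariance of $\mathbb P$ passes to the limit. Uniqueness follows by applying (4.1) to two cluster evolutions. ∎

**Lemma 4.3 (Locality).** *Let $T\in\mathbb N$ and $\rho\ge2$. Every event determined by $M$ in $B(x,\rho)\times[-T,T]$ coincides, outside a set of probability $CT\rho^de^{-c\rho/T}$, with an event determined by the initial configuration in $B(x,2\rho)$.*

*Proof.* We treat positive times; negative times are symmetric. Let $\ell=\rho\delta/(8T)$ and $B_j=B(x,2\rho-4j\ell)$ for $0\le j\le T/\delta$. These balls all contain $B(x,\rho+1)$. Outside a set of the stated probability, at each time $j\delta$ every tight set $S$ with $\operatorname{dist}(S,B_0)\le W(S)$ has $W(S)\le\ell$.

On $[j\delta,(j+1)\delta]$, compare the true motion with the isolated motion of the spheres that are in $B_j$ at time $j\delta$. Suppose a sphere visits $B_{j+1}$ in either motion. Its component $S$ in (4.1) then has $W(S)\le\ell$, so $S$ starts within distance $3\ell$ of $B_{j+1}$, and hence in $B_j$. Thus $S$ moves identically in both motions.

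By induction on $j$, this procedure reconstructs all trajectories in $B(x,\rho+1)$ from the initial configuration in $B_0$. ∎

## 5 The upper bound

Throughout this section, $\mathbb P$ and $Z$ are as in Theorem 3.1.

### 5.1 Anchors

We first discretize the mass. Intersect each edge of $\mathcal N$ with the cubes $y+[0,1)^n$, $y\in\mathbb Z^n$. Cut each resulting segment of mass $\mu>0$ into $\lceil\mu\rceil$ equal pieces, and place a *marker* at the midpoint of each piece. A piece has mass at most $1$ and length at most $\sqrt n$. The next lemma is proved in Appendix A.2.

**Lemma 5.1.** *The markers have finite intensity. Almost surely, every component of $\mathcal N$ contains infinitely many world lines.*

For a marker $y$, let $\mathcal N_s(y)$ be the component of $y$ in $\mathcal N\cap B(y,s)$. Given integers $s\ge n$ and $D$, call $y$ *good* if
$$M(\mathcal N_s(y))\succeq s^{-1}\mathrm{Id}\quad\text{and}\quad B(y,2s)\text{ contains at most }D\text{ markers}.\tag{5.1}$$
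Then every ball of radius $s$ contains at most $D$ good markers, and $m(\mathcal N_s(y))\le D$ for good $y$.

Almost surely, any $n$ of the vectors $(v_i(0),1)$ are linearly independent. By Lemma 5.1, the increasing family $M(\mathcal N_s(y))$ is therefore eventually positive definite. So each marker is good for some $s,D$. Fix $s,D$ such that the good markers in $Z$ have intensity $\lambda>0$. Fix also an integer $K$ such that the intensity of all markers is less than $K\lambda/2$.

We now assign markers to good markers, each of which has capacity $K$. In round $k$, every unassigned marker applies to the nearest good marker of its own component of $\mathcal N$ that is not full, provided there is one within distance $k$. A good marker accepts as many applicants as it has room for. All ties are broken lexicographically.

Let $A$ be the union of the components of $Z$ containing a good marker that never becomes full. By mass transport, the full markers have intensity less than $\lambda/2$. So the good markers in $A$ have intensity at least $\lambda/2$.

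Every marker in $A$ is eventually assigned. Otherwise it would apply infinitely often within a bounded distance, and each refusal would leave a new good marker full. We call the good marker to which it is assigned its *partner*.

The set $A$ is not locally defined, so we approximate it. Suppose we are given a set of good markers, called *anchors*, and a number $L\ge s$. A *defect* is either

- an anchor outside $A$, or
- a marker $y\in A$ whose partner is not an anchor lying in $\mathcal N_L(y)$.

**Lemma 5.2.** *For every $\eta>0$ there are $L$ and a stationary set of anchors such that the anchors have intensity at least $\lambda/4$, the defects have intensity less than $\eta$, and whether $y$ is an anchor is determined by $M$ in $B(y,L)$.*

*Proof.* The measure $M$ determines $\omega$, and hence $A$. By martingale convergence, the set of good markers in $A\cap[0,1)^n$ can be approximated in probability by a set of good markers depending only on $M$ in a bounded region. Since the number of markers in the cube is integrable, the expected size of the symmetric difference tends to zero. Extend this choice by stationarity.

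Each wrongly classified marker causes at most $K$ defects. The intensity of markers $y\in A$ whose partner lies outside $\mathcal N_L(y)$ tends to zero as $L\to\infty$. ∎

### 5.2 Large components

Given $\gamma,a,r>0$, call a component of $\mathcal N\cap B(y,2r)$ *large at $y$* if it contains at least $\gamma r^n$ anchors. Call $y$ *regular* if $B(y,5r)$ contains at most $ar^n$ defects. We refer to $r$ as the *scale*. The following lemma is deterministic, and is proved in Appendix A.3.

**Lemma 5.3.** *There is $\gamma=\gamma(d,s,D,K)>0$, and for every $\varepsilon>0$ there is $a=a(d,s,D,K,\varepsilon)>0$, such that the following holds for any choice of anchors and of $L$. If $r\ge r_0(d,s,D,K,\varepsilon,L)$ and $y$ is regular, then:*

*(i) every large component at $y$ lies in $A$;*

*(ii) all but at most $\varepsilon r^n$ of the anchors in $B(y,r)$ lie in large components at $y$;*

*(iii) every component of $\mathcal N\cap B(y,5r)$ with at least $\gamma r^n$ anchors in $B(y,3r)$ contains a large component at $y$.*

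Part (iii) has the same constant $\gamma$ in its hypothesis and conclusion, so it can be iterated without loss. We use it in this form: if $y$ is regular and $|y-y'|\le r$, then
$$\text{each large component at }y'\text{ is joined within }B(y,5r)\text{ to a large component at }y.\tag{5.2}$$

Fix $\varepsilon<\min(2^{-n}\gamma,\lambda v_n/4)$ and the corresponding $a$. Then choose $L$ and the anchors by Lemma 5.2, with $\eta=10^{-n}a/(2v_n)$.

**Lemma 5.4.** *Let $b\in\mathbb N$.*

*(i) Almost surely, for all large $r$, the points $je_1$ with $j\in\mathbb Z\cap[0,br]$ are regular at scale $r$.*

*(ii) Along some sequence of integers $k\to\infty$, with probability tending to one, all points $je_1$ and $je_2$ with $j\in\mathbb Z\cap[0,bk2^k]$ are regular at scale $2^k$.*

*Proof.* Call a ball of radius $\rho$ *crowded* if it contains more than $a(\rho/5)^n$ defects. Put
$$h(x)=\sup\big(\{0\}\cup\{\rho-|x-y|:\ B(y,\rho)\text{ crowded}\}\big).$$
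By the multiparameter ergodic theorem, for all large $\rho$ the ball $B(0,2\rho)$ contains at most $2\eta v_n(2\rho)^n=a(\rho/5)^n$ defects. So the crowded balls containing the origin have bounded radii. Hence $h$ is finite, stationary and $1$-Lipschitz. If $h(y)<r$, then $y$ is regular at scale $r$.

Birkhoff's theorem, applied to the bounded increments of $h$, shows that $h(je_1)/j$ converges almost surely. The limit is zero because $h(je_1)$ has the law of $h(0)$. This proves (i).

For (ii), let $r=2^k$ and $\pi_k=\mathbb P(r/2\le h(0)<r)$. Suppose that $h(0)<r/2$, and that $h\ge r$ at an integer point of one of the two segments. By the Lipschitz property, $h$ lies in $[r/2,r)$ at $r/2$ or more integer points of that segment. By Markov's inequality, the failure probability in (ii) is at most
$$\mathbb P(h(0)\ge r/2)+2\,\frac{bkr+1}{r/2}\,\pi_k.$$
The first term tends to zero. Since $\sum_k\pi_k\le1$, we have $\liminf k\pi_k=0$. ∎

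### 5.3 Proof of Theorem 3.1

*Proof of (a).* Almost surely, for all large $r$, the origin is regular and $B(0,r)$ contains more than $\varepsilon r^n$ anchors. By Lemma 5.3(i) and (ii),
$$\text{for all large }r\text{ there is a large component at }0,\text{ and it lies in }A.\tag{5.3}$$
Such a component has at least $\gamma r^n>\varepsilon(2r)^n$ anchors in $B(0,2r)$. By (ii), it lies in a large component at $0$ at scale $2r$. We thus obtain nested components $\Gamma_{k_0}\subset\Gamma_{k_0+1}\subset\cdots$ in $Z$, where $\Gamma_k$ is large at $0$ at scale $2^k$. Choose an anchor $y\in\Gamma_{k_0}$ and a sphere $i$ whose world line meets $\mathcal N_s(y)$.

Fix $b\in\mathbb N$ and let $r=2^k$ be large. By Lemma 5.4(i) and (5.2), $\Gamma_k$ is joined within the slab $|t|<5r$ to large components at $5jre_1$, for $1\le j\le b$. These are disjoint, so together they contain at least $b\gamma r^n$ anchors.

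The time-time entry of $M$ measures the duration of world lines. By (5.1), each anchor $y'$ has world lines of total duration at least $1/s$ in $\mathcal N_s(y')$. These sets overlap at most $D$ times. A single sphere contributes duration $10r$ in the slab, so
$$10r\,|\mathcal C_{5r}(i)|\ge\frac{b\gamma r^n}{sD}.$$
Since $b$ is arbitrary and $\mathcal C_T(i)$ increases with $T$, (a) follows. ∎

*Proof of (b).* Fix an integer $b\ge5$ with $cb\ge n+2$, where $c$ is the constant in Lemma 4.3. Let $r=2^k$ and $R=bkr$, with $k\to\infty$ along the sequence in Lemma 5.4(ii). Represent $u\in\mathbb Z^2$ by the point $R(u_1e_1+u_2e_2)\in\mathbb R^n$.

Declare a bond of $\mathbb Z^2$ *open* if every large component at either endpoint is joined to a large component at the other, by a path in $\mathcal N$ at distance less than $5r$ from the bond. This is a stationary bond percolation. The state of a bond is determined by $M$ in its $5r$-neighborhood. By (5.2), a bond is open if all its integer points are regular. So the probability that a given bond is closed is at most some $\zeta_k$ tending to zero.

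For $\ell\in\mathbb N$, let $E_{u,\ell}$ be the event that a closed dual path joins $u+[-\ell,\ell]^2$ to the complement of $u+[-2\ell,2\ell]^2$. It is determined by $M$ in a spatial ball of radius $6\ell R$ during $[-5r,5r]$. The error in Lemma 4.3 for this event is at most
$$Cr(\ell kr)^de^{-cbk\ell}\le Ce^{-k\ell}.$$

If $E_{0,100\ell}$ occurs, then $E_{u,\ell}\cap E_{u',\ell}$ occurs for some $u,u'\in\ell\mathbb Z^2$ with $\|u\|_\infty=100\ell$ and $\|u'\|_\infty=150\ell$. The number of such pairs is bounded. The approximating events depend on balls of radius $12\ell R$ whose centers are at least $50\ell R$ apart. Writing $p_j=\mathbb P(E_{0,100^j})$, we obtain from (1.1) that
$$p_0\le C\zeta_k,\qquad p_{j+1}\le C(p_j^2+\beta_j),\qquad\beta_j=\alpha(100^jR)+e^{-100^jk}.$$
Here $\sum_j\beta_j\to0$ as $k\to\infty$. For large $k$, induction gives $Cp_j\le1/2$ for every $j$. Then $p_{j+1}\le p_j/2+C\beta_j$, and so $\sum_jp_j\to0$.

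If the open cluster of the origin is finite, a closed dual circuit surrounds it. Let $H$ be the largest sup-norm of a vertex of this circuit. If $H\le100$, then one of a bounded number of bonds is closed. Otherwise, choose $\ell=100^j$ with $100\ell<H\le10^4\ell$. Then $E_{u,\ell}$ occurs for one of a bounded number of $u\in\ell\mathbb Z^2$. Hence the open cluster of the origin is finite with probability at most $C(\zeta_k+\sum_jp_j)$, which tends to zero.

By (5.3), for some $k$ there is positive probability that this cluster is infinite and that a large component at $0$ lies in $A\subset Z$. Following an infinite open path, we join that component to large components arbitrarily far away, within the slab $|t|<5r$. Each world line is bounded in the slab. The corresponding cluster of $G_{[-5r,5r]}$ is therefore infinite. ∎

## Appendix A

### A.1 Proof of Lemma 4.1

Root a spanning tree of the contact graph. It suffices to connect each sphere $i$ with its children $j$ by a tree of total gap at most $C(l_i+\sum_jl_j)$.

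Call a sphere *slow* if its path has length at most $1$. A child $j$ starts within distance $1+l_j$ of the position of $i$ at their contact. The slow children therefore start within distance $2$ of the path of $i$. Since initial centers are $1$-separated, there are at most $C(1+l_i)$ of them.

If $i$ is slow, join it directly to each child. Each gap is at most $l_i+l_j$. There are boundedly many slow children, and $l_i<l_j$ for the others.

If $i$ is not slow, join $i$ and its children in a path, ordered by contact time. This path has length at most $l_i+2\sum_j(1+l_j)$. The number of children is at most $2Cl_i+\sum_jl_j$, so the bound follows. ∎

### A.2 Proof of Lemma 5.1

*Finite intensity.* Cut the world lines at collisions and at integer times. A resulting segment, or a link, of mass $\mu$ has length at most $1+\mu$. It therefore carries at most $C(1+\mu)$ markers. The mass of the world lines has intensity at most $z(1+d)$, and the cuts at integer times have intensity at most $z$. It remains to bound the intensity of collisions, weighted by $1+\sigma$.

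Consider a collision whose link has its midpoint in $[0,1)^n$. For all large $k$, at the preceding time in $k^{-1}\mathbb Z$, its two spheres lie in $[-1,2]^d$ and satisfy
$$1\le|x_i-x_j|\le1+|v_i-v_j|/k,\qquad\sigma\le|v_i-v_j|.$$
At a fixed time, the expected sum of $1+|v_i-v_j|$ over pairs in $[-1,2]^d$ satisfying the first condition is at most $C/k$. Summing over the $k$ relevant times and applying Fatou's lemma gives the bound.

*No finite components.* A finite system of hard spheres in $\mathbb R^d$ has only finitely many collisions [21, 11]. By stationarity, it is enough to exclude a sphere with no collisions after time $0$. By uniqueness of cluster evolutions, removing such a sphere does not change the future motion of the others. By (2.1), it then suffices to show, for each $x$, that
$$V=\{v:\ |x+tv-x_j(t)|\ge1\text{ for all }j\text{ and all }t\ge0\}$$
has $g(V)=0$ almost surely.

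Cover $B(0,\rho)$ by finitely many balls $B(w_q,1)$. If $v+w_q/t\in V$ for every $q$, then $B(x+tv,\rho)$ contains no center at time $t$. By continuity of translations in $L^1$ and dominated convergence,
$$\mathbb E\,g(V)=\lim_{t\to\infty}\mathbb E\,g\{v:\ v+w_q/t\in V\text{ for all }q\}\le\sup_{x'}\mathbb P(B(x',\rho)\text{ contains no center}).$$
The right side tends to zero as $\rho\to\infty$, since $\mathbb P$ is invariant and $\omega$ is almost surely nonempty. ∎

### A.3 Proof of Lemma 5.3

Center the coordinates at the regular point and write $B_\rho=B(0,\rho)$. The constants $C_1,C_2$ below depend only on $d,s,D,K$. The ball $B_{5r}$ contains at most $C_1r^n$ anchors.

We take $a<\gamma$. A connected subset of $\mathcal N\cap B_{5r}$ with $\gamma r^n$ anchors then contains an anchor that is not a defect, so it lies in $A$. This proves (i).

Let $\Gamma\subset A$ be a union of components of $\mathcal N\cap B_\rho$, where $\rho\le5r$, and let $N(\rho')$ be the number of its anchors in $B_{\rho'}$. If $0\le f\le1$ vanishes outside $B_{\rho-2L}$, then
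$$\int_\Gamma f\,dm\le K\sum_{\text{anchors }y\in\Gamma}\ \sup_{B(y,2L)}f+ar^n.\tag{A.1}$$
Indeed, each piece contributing to the integral has mass at most $1$. Its marker is either a defect or has as partner an anchor of $\Gamma$ within distance $L$.

*Proof of (ii).* We use Serre's inequality ([18]; see also [19, Theorem 3.1]). For every smooth, compactly supported field $P$ of positive semidefinite symmetric matrices on $\mathbb R^n$,
$$\int(\det P)^{1/d}\le c_n\Big(\int|\operatorname{div}P|\Big)^{n/d}.\tag{A.2}$$

Let $\Gamma\subset A$ be a union of components of $\mathcal N\cap B_{2r}$. Let $r\le\rho_1<\rho_2\le2r$, with $\Delta=\rho_2-\rho_1\ge6L$. Choose a smooth cutoff $\chi\ge0$ that equals $1$ on $B_{\rho_1+\Delta/3}$, is supported in $B_{\rho_2-\Delta/3}$, and has $|\nabla\chi|\le6/\Delta$. Fix a smooth, compactly supported $\phi\ge\mathbf 1_{B_{s+1}}$, and set
$$P=\phi*(\chi M|_\Gamma).$$
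By (2.2), $\operatorname{div}(\chi M|_\Gamma)=M|_\Gamma\nabla\chi$. So (A.1) gives
$$\int|\operatorname{div}P|\le6\|\phi\|_1\,\frac{KN(\rho_2)+ar^n}{\Delta}.$$
By (5.1), $P\succeq s^{-1}\mathrm{Id}$ on the unit ball around each anchor of $\Gamma\cap B_{\rho_1}$. These balls overlap at most $D$ times. Thus (A.2) yields
$$N(\rho_1)\le C_2\Big(\frac{N(\rho_2)+ar^n}{\Delta}\Big)^{n/d}.$$

Put $u_j=r^{-n}N((1+2^{-j})r)$. For any fixed $J$ and all large $r$, we obtain
$$u_{j+1}\le C_2\,4^{j+1}(u_j+a)^{1+1/d}\qquad(0\le j<J).$$
Choose $\gamma$ so that $8C_2(4\gamma)^{1/d}\le4^{-d}$, and let $t_j=2\gamma4^{-dj}$. If $u_0\le2\gamma$ and $a\le t_J$, then induction gives $u_j\le t_j$ for $j\le J$. In particular, $N(r)\le t_Jr^n$.

The components of $\mathcal N\cap B_{2r}$ that lie in $A$ and are not large can be arranged in at most $1+C_1/\gamma$ groups, each with at most $2\gamma r^n$ anchors. Apply the last bound to each group, and add the anchors outside $A$. At most $(2+C_1/\gamma)t_Jr^n$ anchors of $B_r$ then lie outside large components. Choosing $J$ large proves (ii).

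*Proof of (iii).* Let $q=16sDK$ and $\varepsilon_0=\frac14(7/16)^q\gamma$. We may assume that $\varepsilon<\varepsilon_0$ and $a\le\varepsilon_0$. Let $\Gamma$ be a component as in (iii). As observed above, $\Gamma\subset A$.

For $y\in\mathbb R^n$, put $\xi=y/(4r)$ and $w=(1-|\xi|^2)_+$. Applying (2.2) to $\psi=w^{q+1}y$ gives
$$2(q+1)\int_\Gamma w^q\,\xi\otimes\xi:dM=\int_\Gamma w^{q+1}dm\le\int_\Gamma w^q\,dm.\tag{A.3}$$
In what follows, sums run over the anchors of $\Gamma\cap B_{4r}$, and implied constants may depend on $L$ but not on $r$. Both $w^q$ and $w^q\xi\otimes\xi$ have Lipschitz constant $O(1/r)$.

By (A.1), the right side of (A.3) is at most
$$K\sum w^q+ar^n+O(r^{n-1}).$$
For the left side, restrict the integral to the sets $\mathcal N_s(y)$ of the anchors. They overlap at most $D$ times, and each has mass at most $D$. By (5.1), the left side is at least
$$\frac{2q}{sD}\sum w^q|\xi|^2-O(r^{n-1})=32K\sum w^q|\xi|^2-O(r^{n-1}).$$
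For large $r$ we conclude that
$$\sum w^q\,(32|\xi|^2-1)\le2ar^n.$$

The factor $32|\xi|^2-1$ is at least $1$ outside $B_r$ and at least $-1$ inside. Also, $w\ge7/16$ on $B_{3r}$. Therefore
$$4\varepsilon_0r^n\le\sum w^q\le2N(r)+2ar^n.$$
It follows that $N(r)\ge\varepsilon_0r^n>\varepsilon r^n$. By (ii), $\Gamma$ meets a large component at the origin, and hence contains it. ∎
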